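\documentclass[letterpaper,english,reprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Chiral bound states beyond gap closure in the Su-Schrieffer-Heeger model with on-site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much on-site disorder the edge and domain wall zero modes of the Su-Schrieffer-Heeger model can tolerate. For hopping $t_0$, dimerization $u_0$ and disorder strength $W$, we prove that the mean infidelity between a zero mode and the closest exact eigenstate lies between two constant multiples of $\min(1,g)$, where $g=W^2/(u_0t_0^2)$. This holds at every disorder strength and for arbitrarily long chains. For small $g$ we obtain the leading loss of polarization exactly, both for individual samples and on average. In a weakly dimerized chain the bound states thus stay chiral for disorder arbitrarily larger than the gap. We also derive the exact $1/W$ law for the recovery of the polarization at strong disorder.
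\end{abstract}

\maketitle

\section{Introduction}

An edge or a domain wall in the Su-Schrieffer-Heeger (SSH) chain \cite{SSH} can bind a zero energy state that occupies only one sublattice. These states are lattice versions of the Jackiw-Rebbi mode \cite{JR}, and their protection comes from chiral symmetry.

They have been observed with cold atoms \cite{Meier} and in graphene nanoribbons \cite{Rizzo,Groning}. In such systems the site energies fluctuate, so the symmetry is never exact. One would like to know how large the fluctuations can be before the observed states cease to be chiral.

Hopping disorder respects the symmetry and is well understood \cite{Mondragon}. For on-site disorder the closest earlier work is that of Scollon and Kennett \cite{SK}. They found numerically, for chains of 500 sites, that the eigenstate with the largest overlap with a clean zero mode stays strongly polarized for $W\lesssim t_0$, and that its polarization recovers at large $W$. Later numerical work treated extended SSH chains \cite{Cinnirella}. Analytical work has addressed Lyapunov exponents \cite{Perez,Hilke}, first order corrections to edge energies and wavefunctions \cite{RiceMele,Cheong}, and the bulk eigenfunctions of a massless stochastic Dirac operator \cite{DL}. General perturbation bounds \cite{DK} control the bound state for $W<\Delta/2$, where $\Delta=2t_0u_0$ is the distance from zero energy to the clean bands. For $W\ge\Delta$ a long chain has no gap at all, since disorder widens each band by $W$ \cite{KS}. We know of no previous proof that the bound state survives in that regime.

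In this work we show that the bound state survives precisely when
\begin{equation}
g=\frac{W^2}{u_0t_0^2}=4u_0\left(\frac{W}{\Delta}\right)^2
\label{eq:g}
\end{equation}
is small. Up to a constant $g$ is the ratio of the scattering rate to the gap, which is the parameter suggested by the Born approximation. Our main result is that this criterion is both necessary and sufficient for exact eigenstates, with bounds that are uniform in the dimerization and in the length of the chain. We also find the exact leading loss of polarization at weak and at strong disorder.

In Sec.~\ref{sec:model} we define the model, state the results and evaluate them for edges and walls. Section~\ref{sec:disc} discusses their consequences and limitations. The proofs are in the Appendices.

\section{The disordered SSH model}
\label{sec:model}

We consider an open chain of $N$ sites with
\begin{align}
H={}&-t_0\sum_{n=1}^{N-1}[1+(-1)^nu_n](c^\dagger_{n+1}c_n+{\rm h.c.})\nonumber\\
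&+\sum_{n=1}^N\epsilon_nc^\dagger_nc_n ,
\end{align}
where $u_n=u_0\tanh[(n-n_0)/\xi]$ and $\xi$ is in units of the lattice spacing. The $\epsilon_n$ are independent and uniform on $[-W,W]$, and $\E$ denotes their average. We assume $0<u_0\le1/2$ and $u_0\xi\le\lambda$, where $\lambda$ is an arbitrary fixed number. We call the region $|n-n_0|\le\xi$ the core of the wall, and set $t_0=1$ except in final formulas.

A \emph{defect} is either the wall or an end of the chain whose last bond is weak. Let $A$ be the sublattice of its zero mode. We group the sites into cells $(A_j,B_j)$ with the defect in cell $j=0$. For an edge we reflect the chain if necessary so that it starts at $A_0$. Let $v_j>0$ be the hopping on the bond $A_jB_j$ and $w_j>0$ that on $B_jA_{j+1}$. Writing $\psi(A_j)=(-1)^ja_j$ and $\psi(B_j)=-(-1)^jb_j$, the eigenvalue equation becomes
\begin{align}
v_jb_j-w_{j-1}b_{j-1}&=(E-\epsilon^A_j)a_j,\nonumber\\
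v_ja_j-w_ja_{j+1}&=(E-\epsilon^B_j)b_j.
\label{eq:eig}
\end{align}

We define the zero mode on a segment $\Lambda$ around the defect. With a constant $K$ to be fixed, let
\begin{equation}
\ell=\lceil1/u_0\rceil,\quad J=\lceil K\ln(2+1/g)\rceil,\quad L=(J+1)\ell .
\end{equation}
The segment runs from $A_{-L}$ to $A_L$ for the wall, and from $A_0$ to $A_L$ for an edge. We require that $\Lambda$ fits in the chain and, for an edge, that it avoids the core. A separation condition of this kind is unavoidable, because at fixed even $N$ the wall and edge modes hybridize as $W\to0$.

The zero mode $\phi$ has $b_j=0$ and $a_j=\phi_j>0$ in $\Lambda$, with $\phi_{j+1}=(v_j/w_j)\phi_j$, and vanishes outside. We write $p_j=\phi_j^2$ and normalize $\sum_jp_j=1$. Enlarging the segment, short of another defect, changes $\phi$ by an amount exponentially small in $J$.

Following Ref.~\cite{SK}, we select the normalized eigenstate $\psi$ of $H$ with the largest overlap with $\phi$. Its fidelity and polarization are
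\begin{equation}
F=|\langle\phi|\psi\rangle|^2,\qquad P=\sum_j(a_j^2-b_j^2).
\end{equation}
With this convention $P=1$ for either clean mode.

Formal first order perturbation theory in Eq.~(\ref{eq:eig}) gives
\begin{equation}
E^{(1)}=\sum_ip_i\epsilon^A_i,\quad
b^{(1)}_j=\frac{1}{v_j\phi_j}\sum_{i\le j}(E^{(1)}-\epsilon_i^A)p_i ,
\label{eq:first}
\end{equation}
where the sums run over $\Lambda$. The corresponding weight on sublattice $B$ is $Q=\sum_j(b_j^{(1)})^2$. Its mean is $\E Q=\chi W^2/3$, where, with $f_j=\sum_{i>j}p_i$,
\begin{equation}
\chi=\sum_j\frac{f_j^2\sum_{i\le j}p_i^2+(1-f_j)^2\sum_{i>j}p_i^2}{v_j^2p_j}.
\label{eq:chi}
\end{equation}
When $W>\Delta$, rare regions of a long chain supply levels arbitrarily close to $E^{(1)}$, so the usual justification of perturbation theory is not available. Nevertheless the following holds.

\begin{theorem}
\label{th:main}
There are positive constants $K,g_0,c,C$, depending only on $\lambda$, such that for all $N,n_0,u_0,\xi$ as above and for either kind of defect:

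(a) If $g\le g_0$ then, with probability at least $1-Cg^3$,
\begin{equation}
|1-P-2Q|+|1-F-Q|\le Cg^{7/5}.
\label{eq:sample}
\end{equation}
Moreover $c\le u_0\chi\le C$, and
\begin{equation}
\left|1-\E P-\tfrac23\chi W^2\right|\le Cg^{7/5}.
\label{eq:mean}
\end{equation}

(b) For every $W>0$,
\begin{equation}
c\min(1,g)\le1-\E F\le C\min(1,g).
\label{eq:two}
\end{equation}
\end{theorem}

The coefficient $\chi$ is easily evaluated. Near an edge $v=1-u_0$ and $w=1+u_0$. Up to corrections exponentially small in $J$ we have $f_j=(v/w)^{2j+2}$, and the $j$th term of Eq.~(\ref{eq:chi}) is $2f_j(1-f_j)/(v^2+w^2)$. Summing the geometric series gives
\begin{equation}
1-\E P_{\rm edge}=\frac{W^2}{12u_0t_0^2}\left(\frac{1-u_0^2}{1+u_0^2}\right)^2+O(g^{7/5}).
\label{eq:edge}
\end{equation}

For the wall, let $u_0\to0$ and $J\to\infty$ with $\nu=u_0\xi$ fixed. In the variable $x=u_0(n-n_0)$ the zero mode has the normalized density $p(x)\propto{\rm sech}^{2\nu}(x/\nu)$. With $f(x)=\int_x^\infty p$, Eq.~(\ref{eq:chi}) becomes
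\begin{equation}
u_0\chi\to\int\frac{dx}{2p}\left[f^2\!\int_{-\infty}^x\!p^2+(1-f)^2\!\int_x^\infty\! p^2\right].
\end{equation}
The integral equals $1/8$ for an abrupt wall ($\nu\to0$) and $1/6$ for $\nu=1$. In these two cases $1-\E P_{\rm wall}$ is asymptotic to $g/12$ and $g/9$.

The recovery of the polarization at strong disorder, observed in Ref.~\cite{SK}, also obeys an exact law.

\begin{theorem}
\label{th:strong}
Fix the chain and $\phi$. Suppose the largest $p_j$, denoted $p_*$, occurs on a single site. Let $t_\pm$ be the hoppings attached to that site (zero if absent), and $p_{**}$ the next largest $p_j$. As $W\to\infty$,
\begin{equation}
1-\E P=\frac{2(t_++t_-)}{W}\min\left\{1,\sqrt{\frac{p_*}{p_{**}}-1}\right\}+o(W^{-1}).
\label{eq:strong}
\end{equation}
\end{theorem}

For an edge with uniform dimerization the leading term is $(2t_0/W)\min\{1-u_0,2\sqrt{u_0}\}$.

\section{Discussion}
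\label{sec:disc}

We have shown that the disorder scale for the loss of an SSH zero mode is $W\sim\sqrt{\Delta t_0}$. By Eq.~(\ref{eq:g}), if $W/\Delta$ is held at any fixed value and $u_0\to0$, then $F$ and $P$ tend to one, however long the chain is. This gives a precise form to the persistence of chirality found in Ref.~\cite{SK}, and extends it to gapless chains of unbounded length. The scale cannot be improved, since Eq.~(\ref{eq:two}) keeps the mean fidelity away from one whenever $g$ is not small. In particular, the return of $P$ to one at strong disorder is not a return of the zero mode.

The results also apply to experiments that prepare the clean mode and let it evolve \cite{Meier}. Splitting $\phi$ into its component along $\psi$ and a remainder shows that the $B$ component of $e^{-iHt}\phi$ has norm at most $\sqrt{(1-P)/2}+\sqrt{1-F}$. Whenever Eq.~(\ref{eq:sample}) holds, the polarization therefore stays above $1-8Q-O(g^{7/5})$ at all times.

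The constants in Theorem~\ref{th:main} are not optimized. Equation~(\ref{eq:edge}) is an exact asymptotic law, but our error bound is not numerically useful at the parameters simulated in Ref.~\cite{SK}. We also have not determined $\E P$ between the weak and strong disorder regimes. It would be interesting to find this crossover function, and to obtain analogous results for vortex zero modes in two dimensions.

\appendix

\section{Proof of Theorem 1(a)}
\label{app:weak}

We first construct the bound state of $\Lambda$ alone, and then show that the rest of the chain is very unlikely to resonate with it. The second step adapts the barrier method of Refs.~\cite{SS,KMP} and Wegner's estimate \cite{Wegner}. Both must be made uniform as $u_0\to0$.

Constants $c,C$ may change from line to line. They depend only on $\lambda$ and $K$, and those in exponents do not depend on $K$. We choose $K$ large and then $g_0$ small. ``With high probability'' means with probability at least $1-Cg^3$. Set
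\begin{equation}
\theta=g^{0.49},\quad\kappa=g^{0.48},\quad\delta=\theta/\ell,\quad I=[-\delta,\delta],
\end{equation}
and note that $g\le W^2\ell\le2g$. \emph{Block} $k$ consists of the cells $k\ell\le j<(k+1)\ell$. The outermost blocks may be incomplete.

We have $|\ln(v_j/w_j)|\le3u_0$ everywhere. Outside the core $|\ln(v_j/w_j)|\ge3u_0/2$, because $\tanh1>3/4$. Hence
\begin{equation}
p_i\le Cp_je^{-3u_0|i-j|}\quad(0\le j\le i\ \text{ or }\ i\le j\le0),
\label{eq:profile}
\end{equation}
and $p_j$ is comparable to $1/\ell$ in blocks $0,1,2$. It follows that each term of Eq.~(\ref{eq:chi}) is at most $C\ell p_j$, and that each term in block 1 is at least $c$. This proves $c\le u_0\chi\le C$.

\subsection{Transfer matrices}

Let $y_j=w_{j-1}b_{j-1}$ and $Y_j=(a_j,y_j)^T$. At complex energy $z$, Eq.~(\ref{eq:eig}) reads
\begin{equation}
Y_{j+1}=\begin{pmatrix}\frac{v_j}{w_j}&0\\0&\frac{w_j}{v_j}\end{pmatrix}
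\begin{pmatrix}1&\frac{\epsilon^B_j-z}{v_j^2}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\z-\epsilon^A_j&1\end{pmatrix}Y_j .
\end{equation}
Consider a block with first cell $i_0$, number its sites $m=1,\dots,2\ell$, and put $\rho_j=\prod_{i_0\le i<j}v_i/w_i$. Commuting the diagonal factors to the left gives
\begin{align}
Y_j&={\rm diag}(\rho_j,\rho_j^{-1})\,U_{2(j-i_0)}Y_{i_0},\nonumber\\
U_m&=[1+(z-\epsilon_m)X_m]U_{m-1},\qquad U_0=1.
\label{eq:U}
\end{align}
The $X_m$ are nonrandom and bounded. At site $A_j$ the only nonzero entry is $\rho_j^2$ in the lower left, and at site $B_j$ it is $-(\rho_jv_j)^{-2}$ in the upper right. Let $S_m=\sum_{n\le m}(z-\epsilon_n)X_n$, and define for block $k$
\begin{equation}
Z_k=\sup_{|z|\le2\delta}\max_m\left(|S_m|+|U_m-1-S_m|^{1/2}\right).
\end{equation}

We claim that $\|Z_k\|_q\le C\theta$, where $\|\cdot\|_q=(\E|\cdot|^q)^{1/q}$ and $q=400$. The Burkholder-Doob inequality \cite{Burkholder} bounds the $q$-norm of the maximum of a martingale with increments $d_n$ by $C_q(\sum_n\|d_n\|_q^2)^{1/2}$. So if $|z|=4\delta$ and the matrix $R_n$ depends only on $\epsilon_1,\dots,\epsilon_{n-1}$,
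\begin{equation}
\Big\|\max_m\Big|\sum_{n\le m}(z-\epsilon_n)X_nR_n\Big|\Big\|_q\le C\theta\max_n\|R_n\|_q ,
\end{equation}
since $\delta\ell+W\sqrt\ell\le C\theta$. Taking $R_n=1$ shows that $\max|S_m|$ is $O(\theta)$ in this norm. Taking $R_n=U_{n-1}$, and absorbing a term on the left for small $\theta$, shows the same for $\max|U_m-1|$. Taking $R_n=U_{n-1}-1$ then shows that $\max|U_m-1-S_m|$ is $O(\theta^2)$. Cauchy's formula on $|z|=4\delta$ extends these bounds to the supremum over $|z|\le2\delta$, which proves the claim.

Call block $k$ \emph{good} if $Z_k\le\kappa$. Blocks are independent, and each fails to be good with probability at most $C(\theta/\kappa)^{400}=Cg^4$. Thus with high probability
\begin{equation}
Z_k\le\kappa\ \text{ for }|k|\le1/g,\qquad Z_k\le|k|\ \text{ otherwise}.
\label{eq:good}
\end{equation}
Since $\det U_m=1$, the transfer matrix between any two points of block $k$ has norm at most $C(1+Z_k)^4$.

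We will need two consequences of such bounds. Let $H'$ be the restriction of $H$ to an interval and $G'=(H'-z)^{-1}$. Suppose that each of the sites $m,n$ lies in a stretch of $2\ell$ sites of that interval in which all transfer matrices have norm at most $M\ge1$. Then
\begin{align}
\langle n|\one_I(H')|n\rangle&\le CM^2/\ell,\label{eq:ldos}\\
\frac1\delta\int_I|G'(m,n;E)|^{1/2}dE&\le C(M^2/\theta)^{1/2}.\label{eq:kolm}
\end{align}

To see this, let $\varphi=G'(i\delta)|n\rangle$. It solves the eigenvalue equation apart from a unit source at $n$. Propagating from the adjacent pair of sites in the stretch where $\varphi$ is smallest gives
\begin{equation}
|\varphi(m)|\le CM(\ell^{-1/2}\|\varphi\|+1),
\end{equation}
and likewise for $\varphi(n)$. Also $\delta\|\varphi\|^2={\rm Im}\,\varphi(n)$. Together these give $|\varphi(n)|,|\varphi(m)|\le CM^2/\theta$. Equation~(\ref{eq:ldos}) follows because its left side is at most $2\delta\,{\rm Im}\,\varphi(n)$.

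For Eq.~(\ref{eq:kolm}) we use Kolmogorov's argument. If $h$ is analytic with ${\rm Im}\,h>0$ in the upper half plane, then ${\rm Re}\sqrt{-ih}$ is harmonic and at least $\sqrt{|h|/2}$. The Poisson formula gives $\delta^{-1}\int_I|h|^{1/2}\le C|h(i\delta)|^{1/2}$. Finally, $4G'(m,n)$ is the difference of two such functions, namely the expectations of $G'$ in $|m\rangle\pm|n\rangle$.

\subsection{The bound state of the segment}

Assume Eq.~(\ref{eq:good}). By Hoeffding's inequality we may also assume $|E^{(1)}|\le\delta/4$, since $W^2\sum p_i^2\le Cg/\ell^2$. Let $H_\Lambda$ be the restriction of $H$ to $\Lambda$. Take $E$ real with $|E|\le2\delta$, and put $x_j=y_j/a_j$.

In a good block $U_m=1+S_m+O(\kappa^2)$, where $S_m=O(\kappa)$ is off-diagonal. If $|x_{i_0}|\le\sqrt\kappa$, Eq.~(\ref{eq:U}) therefore gives, for $i_0\le j\le i_0+\ell$,
\begin{align}
p_jx_j&=p_{i_0}x_{i_0}+\sum_{i_0\le i<j}(E-\epsilon_i^A)p_i+O(\kappa^2p_{i_0}),\label{eq:ric}\\
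a_j/\phi_j&=(a_{i_0}/\phi_{i_0})[1+O(\kappa^2+\kappa|x_{i_0}|)].\label{eq:amp}
\end{align}
Because $U_m^{-1}=1+O(\kappa)$, the hypothesis holds whenever $x=O(\kappa)$ at either end of the block.

The boundary conditions of $H_\Lambda$ are $x_L=-(E-\epsilon^A_L)$ on the right and $x=0$ on the left. Iterating Eq.~(\ref{eq:ric}) from each end towards the defect gives the two solutions
\begin{align}
x_j^{+}&=-p_j^{-1}\sum_{i\ge j}(E-\epsilon_i^A)p_i+O(\kappa^2)\quad(j\ge0),\nonumber\\
x_j^{-}&=p_j^{-1}\sum_{i<j}(E-\epsilon_i^A)p_i+O(\kappa^2)\quad(j\le0).
\label{eq:xpm}
\end{align}
For an edge the second line is just $x_0^-=0$. By Eq.~(\ref{eq:profile}) the errors from successive blocks form a geometric series. So do the block sums, each of which is $O(\kappa p_{i_0})$. Thus $x_j^\pm=O(\kappa)$ with a constant that does not grow, which justifies each step of the iteration.

Eigenvalues of $H_\Lambda$ are the zeros of the continuous function
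\begin{equation}
p_0(x_0^--x_0^+)=E-E^{(1)}+O(\kappa^2/\ell).
\end{equation}
Since $\kappa^2\ll\theta$, there is a zero $E_0$ with $|E_0|\le\delta/2$. Any zero with $|E|\le2\delta$ satisfies $E=E^{(1)}+O(\kappa^2/\ell)$, so $E$ may be replaced by $E^{(1)}$ in Eq.~(\ref{eq:xpm}). With $a_0=\phi_0$, Eqs.~(\ref{eq:amp}) and (\ref{eq:xpm}) then give
\begin{equation}
\begin{gathered}
a_j=\phi_j[1+O(J\kappa^2)],\qquad b_j^{(1)}=O(\kappa\phi_j),\\
b_j=b_j^{(1)}+O(\kappa^2\phi_j).
\end{gathered}
\label{eq:shape}
\end{equation}
Two such vectors cannot be orthogonal. Hence $E_0$ is the only eigenvalue of $H_\Lambda$ in $[-2\delta,2\delta]$. Its normalized eigenvector $\psi_0$ satisfies
\begin{equation}
1-P=2Q+O(\kappa^3),\qquad1-|\langle\phi|\psi_0\rangle|^2=Q+O(\kappa^3).
\label{eq:box}
\end{equation}

\subsection{Decay at most energies}

Let $G^\pm$ be the Green functions of the parts of the chain to the right and left of block 0, and let $n_\pm$ be their sites adjacent to that block. For an edge there is no left part. Define
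\begin{equation}
\Xi^\pm(E)=\frac1\ell\sum_{k\ge J}\ \sum_{n\in{\rm block}\,\pm k}G^\pm(n_\pm,n;E)^2 .
\end{equation}
Let $\mathcal S$ be the set of $E\in I$ at which either $\Xi^\pm$ exceeds $g^4$ or either $G^\pm$ has a pole. It is a finite union of intervals and points, and it does not depend on the disorder in block 0. We show that with high probability its length satisfies
\begin{equation}
\ell|\mathcal S|\le g^7.
\label{eq:S}
\end{equation}
We treat $\Xi^+$. The argument for $\Xi^-$ is its mirror image.

A \emph{barrier} is a run of $r$ consecutive good blocks that avoids the core. Suppose that $v_j>w_j$ in it, and let $\alpha$ and $\beta$ be its first and last sites. Each block has $\rho\ge e^{3/2}$ at its end and $U=1+O(\kappa)$. It therefore preserves the cone $|y|\le|a|$ and multiplies $|a|$ by at least $e$. The solution with $\varphi(\alpha-1)=0$ and $\varphi(\alpha)=1$ starts in this cone. The Green function of the interval $[\alpha,\beta]$ is the reciprocal of $\varphi(\beta+1)$ times a hopping, up to sign. Hence
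\begin{equation}
|G_{[\alpha,\beta]}(\alpha,\beta;E)|\le Ce^{-r}\qquad(E\in I).
\end{equation}
If $v_j<w_j$, we drop the first and last site of the run and use the cone $|a|\le|y|$, with the same result.

Put $R_k=\max(k,1/g)$. With high probability, for every block $k\ge J$ there is a barrier with $r\ge(K/2)\ln R_k$ among blocks $2,\dots,k-2$. For $k\le1/g$, the blocks from $\lceil\lambda\rceil+3$ to $J-2$ serve, by Eq.~(\ref{eq:good}). For $k>1/g$ there are at least $k/(K\ln k)$ disjoint runs of length $\lceil(K/2)\ln k\rceil$ that avoid the core. Each is a barrier with probability at least $(1-Cg^4)^{K\ln k}\ge k^{-1/4}$. All of them fail with probability at most $e^{-\sqrt k}$, and the sum of this over $k>1/g$ is $O(g^3)$.

For $n$ in block $k$, two uses of the resolvent identity give
\begin{align}
|G^+(n_+,n)|\le{}&C\,|G^+(n_+,\alpha-1)|\,|G_{[\alpha,\beta]}(\alpha,\beta)|\nonumber\\
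&\times|G_{\ge\alpha}(\beta+1,n)| ,
\end{align}
where $G_{\ge\alpha}$ belongs to the part of the chain from $\alpha$ onwards. By Eq.~(\ref{eq:good}) we can take $M=CR_k^8$ at all these sites. Equation~(\ref{eq:kolm}) and the Cauchy-Schwarz inequality then yield
\begin{equation}
\frac1\delta\int_I|G^+(n_+,n;E)|^{1/4}dE\le CR_k^{-K/8}(M^2/\theta)^{1/2}.
\end{equation}
The contribution of block $k$ to $\Xi^+$ is at most $CM^2$ times the sum of $G^+(n_+,n)^2$ over its first two sites. The function $x^{1/8}$ is subadditive and $1/\theta\le R_k$, so
\begin{equation}
\frac1\delta\int_I(\Xi^+)^{1/8}dE\le C\sum_{k\ge J}R_k^{11-K/8}\le g^8
\end{equation}
for large $K$. Markov's inequality gives Eq.~(\ref{eq:S}).

\subsection{Resonances are rare}

Let $\Pi$ project onto block 0. We show that for any fixed $c_0>0$, with high probability,
\begin{equation}
\Tr\Pi\,\one_{\mathcal S}(H)<c_0 .
\label{eq:nores}
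\end{equation}
Averaging over a single site energy would lose a power of $\ell$, so we average over the whole block.

Fix the disorder outside block 0, which fixes $\mathcal S$, and write $\E_0$ and ${\rm Var}_0$ for the remaining mean and variance. With $\tau_n=(W^2-\epsilon_n^2)/2$, integration by parts gives Stein's identity $\E_0[\tau_n\partial_n\Phi]=\E_0[\epsilon_n\Phi]$, where $\partial_n=\partial/\partial\epsilon_n$. Let $\mathcal N(E)$ count the eigenvalues of $H$ below $E$, and take $\Phi=-\int_{\mathcal S}\mathcal N\,dE$. Then $\partial_n\Phi=\langle n|\one_{\mathcal S}(H)|n\rangle$ almost everywhere. Summing over the sites of block 0 and using the Cauchy-Schwarz inequality,
\begin{equation}
\E_0\sum_n\tau_n\langle n|\one_{\mathcal S}(H)|n\rangle\le CW\sqrt\ell\int_{\mathcal S}\sqrt{{\rm Var}_0\,\mathcal N(E)}\,dE .
\label{eq:weg}
\end{equation}

The variance is bounded by a constant. Indeed, cutting the bonds at the ends of the block changes $\mathcal N$ by at most 4, and then only the block Hamiltonian $H_b$ is random. Let $\gamma$ be the continuous function equal to 1 below $I$, equal to 0 above $I$, and linear on $I$. Take $M=C(1+Z_0)^4$. By Eq.~(\ref{eq:ldos}), the counting function of $H_b$ at any $E\in I$ differs from $\Tr\gamma(H_b)$ by at most $CM^2$, and $|\partial_n\Tr\gamma(H_b)|\le CM^2/\theta$. The Poincar\'e inequality for uniform variables, ${\rm Var}_0\,\Psi\le CW^2\sum_n\E_0(\partial_n\Psi)^2$, now gives
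\begin{equation}
{\rm Var}_0\,\mathcal N(E)\le C(1+W^2\ell/\theta^2)\,\E M^4\le C .
\end{equation}

Next, each cell has $\min(\tau_{A_j},\tau_{B_j})<2g^3W^2$ with probability $O(g^3)$. By Markov's inequality, with high probability this happens in at most half of the cells of block 0. If the block is also good, then for any eigenvector $\varphi$ with energy in $I$ the cell weights $a_j^2+b_j^2$ are comparable throughout the block. Therefore
\begin{equation}
\sum_n\tau_n\varphi(n)^2\ge cg^3W^2\|\Pi\varphi\|^2 .
\end{equation}
By Eq.~(\ref{eq:weg}), the conditional probability that these two events occur and Eq.~(\ref{eq:nores}) fails is at most
\begin{equation}
\frac{C\sqrt\ell\,|\mathcal S|}{c_0g^3W}\le\frac{C}{c_0}g^{-7/2}\ell|\mathcal S| .
\end{equation}
Together with Eq.~(\ref{eq:S}) this proves the claim.

\subsection{The bound state of the chain}

Assume all the high probability events above. Let $\zeta_j$ equal 1 for $|j|\le J\ell$ and decrease linearly to 0 at $|j|=L$. For any vector $\varphi$ we have $H\zeta\varphi=H_\Lambda\zeta\varphi$. Also, $\|[H,\zeta]\varphi\|$ is at most $C/\ell$ times the norm of $\varphi$ on $|j|\ge J\ell$.

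For $\psi_0$ that norm is at most $g^2$ when $K$ is large, by Eqs.~(\ref{eq:profile}) and (\ref{eq:shape}). Thus $\|(H-E_0)\zeta\psi_0\|\le Cg^2/\ell$. Since $|E_0|\le\delta/2$, the spectral component of $\zeta\psi_0$ outside $I$ has norm $O(g^2/\theta)$.

Suppose that $H$ had no eigenvalue in $I\setminus\mathcal S$. Then $\zeta\psi_0=\one_{\mathcal S}(H)\zeta\psi_0+O(g^2/\theta)$. But $\|\Pi\zeta\psi_0\|\ge c$, so $\Tr\Pi\one_{\mathcal S}(H)\ge\|\Pi\one_{\mathcal S}(H)\|^2\ge c^2/4$. This contradicts Eq.~(\ref{eq:nores}) with $c_0=c^2/4$.

Hence $H$ has a normalized eigenvector $\psi$ with energy $E\in I\setminus\mathcal S$. Block 0 is good, so $\ell\psi(n)^2\le C$ on it. To the right of the block, $|\psi(n)|\le C|G^+(n_+,n;E)\psi(n_+-1)|$, and similarly to the left. By the definition of $\mathcal S$, the norm of $\psi$ on $|j|\ge J\ell$ is $O(g^2)$. Therefore $\|(H_\Lambda-E)\zeta\psi\|\le Cg^2/\ell$. Every eigenvalue of $H_\Lambda$ other than $E_0$ is at least $\delta$ away from $E$. For a suitable sign,
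\begin{equation}
\|\psi\mp\psi_0\|\le Cg^2/\theta\le Cg^{3/2}.
\end{equation}
The squared overlap of $\psi$ with $\phi$ exceeds $1/2$, so $\psi$ is the selected eigenstate. Equation~(\ref{eq:sample}) follows from Eq.~(\ref{eq:box}), since $\kappa^3=g^{1.44}$.

Finally, each $b_j^{(1)}$ is a linear combination of independent uniform variables, so its fourth moment is at most three times its squared variance. Hence $\E Q^2\le3(\E Q)^2\le Cg^2$. The exceptional event contributes $O(g^3)$ to the means of $P$ and $F$, and $O(g^{5/2})$ to that of $Q$. This proves Eq.~(\ref{eq:mean}), and also $1-\E F=\E Q+O(g^{7/5})$.

\section{Proof of Theorem 1(b)}

The upper bound follows from Appendix~\ref{app:weak} for $g\le g_0$ and is trivial otherwise. For the lower bound we use a collective shift of the disorder of Mermin-Wagner type, an idea applied to band matrices in Ref.~\cite{Schenker}. Now $W$ is arbitrary.

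On the $\ell$ sites of sublattice $A$ in block 0, write $\epsilon_n=W\tanh s_n$, so that $s_n$ has density $\frac12{\rm sech}^2s$. Shift each $s_n$ by $h=\ell^{-1/2}$. This changes $H$ to $H'=H+V$, with $0\le V\le Wh$ supported in block 0.

For one site the likelihood ratio of the shift has mean 1 and lies between $e^{-2h}$ and $e^{2h}$. The total likelihood ratio thus has second moment at most $(1+Ch^2)^\ell\le C$. So an event of probability $\omega$ for $H$ has probability at most $C\sqrt\omega$ for $H'$. In addition, $\langle\phi|V|\phi\rangle/(Wh)$ lies in $[0,1]$ and has mean at least $c$. It therefore exceeds some $c_1>0$ with probability at least $c_1$.

Suppose that it does, and that $H$ and $H'$ have normalized real eigenvectors $\psi,\psi'$, with energies $E,E'$, both within distance $\eta$ of $\phi$. For any real function $\zeta$ on the sites,
\begin{equation}
(E'-E)\langle\zeta\psi|\psi'\rangle=\langle\zeta\psi|V|\psi'\rangle+\langle[H,\zeta]\psi|\psi'\rangle .
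\end{equation}
The choice $\zeta=1$ gives $|E'-E|\ge Wh(c_1-2\eta)$.

Next let $\zeta$ vanish up to the end of block 0, rise linearly across block 1, and equal 1 beyond. Then $\zeta V=0$, $\langle\phi|\zeta|\phi\rangle\ge c$, $\|[H,\zeta]\|\le C/\ell$ and $\langle\phi|[H,\zeta]|\phi\rangle=0$. This gives $(c-2\eta)|E'-E|\le C\eta/\ell$.

As $Wh\ell\ge\sqrt g$, the two inequalities are incompatible for $\eta=c_2\min(1,\sqrt g)$ with $c_2$ small. Let $\omega$ be the probability that $H$ has no normalized eigenvector within this distance of $\phi$. We conclude that $c_1\le\omega+C\sqrt\omega$, so $\omega\ge c$. On that event $1-F\ge\eta^2/2$, which proves the lower bound.

\section{Proof of Theorem 2}

Here constants may depend on the chain and on $\phi$. Let $d_1\le d_2$ be the two smallest of the differences $|\epsilon_m-\epsilon_n|$ over pairs of sites. Then ${\rm Prob}(d_1\le s)\le Cs/W$ and ${\rm Prob}(d_2\le s)\le Cs^2/W^2$. Obtain $\tilde H$ from $H$ by removing all hoppings except the one, if any, that joins the closest pair.

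The levels of $\tilde H$ form clusters, namely this pair and the single sites, separated by at least $d_2-C$. The removed hoppings have no matrix elements within a cluster. For large $d_2$, a Schrieffer-Wolff rotation \cite{BDL} of size $O(1/d_2)$ decouples the clusters. It changes the Hamiltonian of the pair by $O(1/d_2)$, while the splitting of the pair is at least $d_1$. Corresponding eigenvectors of $H$ and $\tilde H$ therefore differ by at most
\begin{equation}
\eta=\min\{2,\ C(1+1/d_1)/d_2\}.
\end{equation}
Treating $d_2\le W^{1/4}$ and $d_2>W^{1/4}$ separately gives $\E\eta^2=O(W^{-5/4})$. In particular, $\eta\le W^{-1/16}$ except with probability $O(W^{-9/8})$.

For $\tilde H$, the selected state is the site carrying $p_*$, unless that site is joined to a neighbour by the retained hopping $t$. In that case let $\tan2\vartheta=2t/d_1$, with $0\le\vartheta\le\pi/4$. The two mixed states have fidelities $p_*\cos^2\vartheta$ and $p_*\sin^2\vartheta$. If $\cos^2\vartheta>p_{**}/p_*$, the first is selected and has $B$ weight $\tilde Q=\sin^2\vartheta$. Otherwise a single $A$ site is selected and $\tilde Q=0$.

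Near ties within $O(W^{-1/16})$ between states of different $B$ weight confine $d_1$ to a set whose length tends to zero. They have probability $o(1/W)$. Apart from these exceptions, the $B$ weight of the state selected for $H$ differs from $\tilde Q$ by at most $2\eta\tilde Q^{1/2}+\eta^2$. Since $\E\tilde Q=O(1/W)$, the mean of this difference is $O(W^{-9/8})$. Thus $1-\E P=2\E\tilde Q+o(1/W)$.

The difference $d$ of two site energies has density $(1-|d|/2W)/(2W)$ for $|d|\le2W$. At fixed $d$, the two sites form the closest pair with probability tending to one. Define $\vartheta_0$ by $\cos^2\vartheta_0=\max(1/2,p_{**}/p_*)$. By dominated convergence, each bond attached to the site contributes to $2W\E\tilde Q$ the limit
\begin{equation}
\int_{2t\cot2\vartheta_0}^\infty\left(1-\frac{x}{\sqrt{x^2+4t^2}}\right)dx=2t\tan\vartheta_0 .
\end{equation}
Summing over $t=t_\pm$ gives Eq.~(\ref{eq:strong}).

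\begin{thebibliography}{99}
\bibitem{SSH} W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. \textbf{42}, 1698 (1979).
\bibitem{JR} R. Jackiw and C. Rebbi, Phys. Rev. D \textbf{13}, 3398 (1976).
\bibitem{Meier} E. J. Meier, F. A. An, and B. Gadway, Nat. Commun. \textbf{7}, 13986 (2016).
\bibitem{Rizzo} D. J. Rizzo \emph{et al.}, Nature \textbf{560}, 204 (2018).
\bibitem{Groning} O. Gr\"oning \emph{et al.}, Nature \textbf{560}, 209 (2018).
\bibitem{Mondragon} I. Mondragon-Shem, T. L. Hughes, J. Song, and E. Prodan, Phys. Rev. Lett. \textbf{113}, 046802 (2014).
\bibitem{SK} M. Scollon and M. P. Kennett, arXiv:2004.14413.
\bibitem{Cinnirella} E. G. Cinnirella, A. Nava, G. Campagnano, and D. Giuliano, Phys. Rev. B \textbf{109}, 035114 (2024).
\bibitem{Perez} B. P\'erez-Gonz\'alez, M. Bello, \'A. G\'omez-Le\'on, and G. Platero, Phys. Rev. B \textbf{99}, 035146 (2019).
\bibitem{Hilke} M. Hilke, arXiv:2512.24738.
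\bibitem{RiceMele} \emph{Real-space formulation of topology for disordered Rice-Mele chains without chiral symmetry}, arXiv:2310.14204.
\bibitem{Cheong} S. H. Cheong, G. Theocharis, V. Achilleos, O. Richoux, and V. Pagneux, arXiv:2612.26221.
\bibitem{DL} L. Dumaz and C. Labb\'e, arXiv:2611.25233.
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1 (1970).
\bibitem{KS} H. Kunz and B. Souillard, Commun. Math. Phys. \textbf{78}, 201 (1980).
\bibitem{SS} B. Simon and T. Spencer, Commun. Math. Phys. \textbf{125}, 113 (1989).
\bibitem{KMP} W. Kirsch, S. A. Molchanov, and L. A. Pastur, Funct. Anal. Appl. \textbf{24}, 176 (1990).
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{Burkholder} D. L. Burkholder, Ann. Probab. \textbf{1}, 19 (1973).
\bibitem{Schenker} J. Schenker, Commun. Math. Phys. \textbf{290}, 1065 (2009).
\bibitem{BDL} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
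\end{thebibliography}

\end{document}
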